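# Monotone submodular maximization under a knapsack constraint: ratio exactly 1 − 1/e in nearly linear query complexity when costs are within a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal approximation ratio for monotone submodular maximization under a knapsack constraint is $1-1/e$. The fastest algorithm known to attain it exactly makes $O(n^2)$ value queries, and every deterministic algorithm needs $\Omega(n^{4/3})$, even with unit costs (Jiang et al.). We attain it with $n\cdot\mathrm{polylog}(nB)$ expected queries, where $B$ is the budget, whenever the costs in some optimal solution lie within a constant factor of one another. The guarantee holds on every run, and the query bound is optimal up to logarithmic factors. The algorithm does not enumerate optimal items. It steers the cost of a sampled greedy run so that, at the end, less than half an item's worth of budget is wasted.

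## 1 Introduction

**The question.** We must choose items of total cost at most $B$ so as to maximize a monotone submodular function. Baliga, Xie and Byju [1] showed that greedy with a singleton check has ratio $0.42944\ldots$, far below the optimal $1-1/e$ [3, 10]. The loss comes from items that no longer fit.

Every known repair that reaches $1-1/e$ exactly searches for items of the optimum and runs greedy from each candidate. This costs $O(n^5)$ queries in [3], $O(n^4)$ in [4, 5] and $O(n^2)$ in [2]. With unit costs there is nothing to repair, and a sampled greedy reaches $1-1/e$ in expectation with $O(n\log n)$ queries [8, 2]. Is the extra factor $n$ necessary as soon as costs differ? We show that it is not, for any bounded spread of costs.

> **Results.**
>
> **Theorem 1 (Main theorem).** For every $R\ge1$ there is a randomized algorithm with the following properties. It is given $n$ items with positive integer costs, a budget $B$, and a value oracle for a nonnegative monotone submodular function $f$.
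>
> (a) It makes $O_R(n\log^8(nB))$ queries in expectation.
>
> (b) On every run it returns a feasible set $S$ with $f(S)\ge(1-1/e)f(X)$ for every feasible set $X$ whose costs differ by a factor of at most $R$.
>
> Hence it has ratio $1-1/e$ whenever some optimal solution is such a set.

Randomness is necessary [2], and a sublinear number of queries is impossible [9]. Both lower bounds hold for $R=1$.

**The key idea.** Because items are discrete, greedy beats the curve $1-e^{-t}$ by half an item. It can therefore afford to waste half an item of budget, but not a whole one. Imitating uniformly random optimal items wastes half an item on average, which is exactly the break-even point. To do better we need to bias the imitation slightly. We show that this is cheap: if the optimal items have noticeably different densities, a plain greedy run already wins.

**What is new.** To our knowledge, no subquadratic algorithm with ratio exactly $1-1/e$ was known even for costs within one percent of each other. The new ingredients are:

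- an $\ell_2$ bound on the densities of optimal items (Lemma 7);
- a bisection that either fills the budget or learns the optimum's cost per item (Section 6.2);
- the control of the accumulated cost by a potential (Sections 6.3 and 6.4).

Section 8.2 credits the borrowed ingredients.

**Where randomness is used.** It is used only to find a good next item quickly (Lemma 5). It affects the number of queries but never the guarantee.

**Which instances, exactly.** Only the costs inside the comparison set are restricted. We do not settle the case in which every optimal solution has an unbounded cost ratio.

**Organisation.** Section 2 fixes notation and Section 3 gives the intuition. Section 4 treats optima with few items. Section 5 collects facts about greedy, and Section 6 treats optima with many items. Sections 7 and 8 give a variant and a discussion.

## 2 Setting and notation

Item $v$ has cost $c_v$. For a vector $y$ indexed by items, $y(X)=\sum_{v\in X}y_v$. Subtracting $f(\emptyset)$ only makes the task harder, so assume $f(\emptyset)=0$. Delete infeasible items and scale the budget to $1$. Costs are then multiples of $1/B$.

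We try every power of two $u\in[1/(2B),1]$ and keep only the items with cost in $[u,2Ru]$. From now on $R$ denotes $\lceil 2R\rceil$. If all kept items fit together, we take them. Otherwise $1/u\le Rn$. Let $\mathrm{OPT}$ be a best feasible set of kept items, and let $k=|\mathrm{OPT}|$.

**Proposition 2.** There are $\varepsilon_0=\varepsilon_0(R)>0$ and a procedure that, given $\tau>0$, makes $O_R(n\log^6(nB))$ expected queries. If $\tau\le f(\mathrm{OPT})$, it always finds a feasible set of value at least $(1-1/e+\varepsilon_0u^2)\tau$.

This implies Theorem 1. Start with $\tau_-=\max_v f(\{v\})$ and $\tau_+=2n\tau_-$. Bisect, keeping a success at $\tau_-$ and $\tau_+>f(\mathrm{OPT})$, until $\tau_+\le(1+\varepsilon_0u^2)\tau_-$. This takes $O_R(\log n)$ calls for each $u$.

To prove Proposition 2, replace $f$ by $\min\{f/\tau,1\}$. Thus **$f\le1=f(\mathrm{OPT})$**.

**Guessing.** To *guess* a quantity is to try all of its possible values. We return the best feasible set found on any branch, and we analyse the branch on which all guesses are right. A right guess may depend on earlier random choices.

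**Configurations.** A *configuration* $S$ is a list of items together with a bounded number of *slots*. A slot is a lottery that yields one item or nothing. An *outcome* of $S$ is the list plus an independent draw from each slot. Repeated items are paid for each time.

We write $f(S)$ and $c(S)$ for the expected value and cost of an outcome. Evaluating $f(S)$ takes a bounded number of queries. A configuration grows in two ways:

- We append an item $v$, obtaining $S+v$. We write $f(v\mid S)=f(S+v)-f(S)$.
- We add a *piece* of $v$: in one slot, probability $1/T$ moves from "nothing" to $v$, where $T$ is a constant. By submodularity this raises $f(S)$ by at least $f(v\mid S)/T$.

The stages of this growth, including $S$ itself, are the *prefixes* of $S$.

**Asymptotics.** Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $R$. Those in $O_*(\cdot)$ and $\Omega_*(\cdot)$ may also depend on auxiliary constants. A chain $a\gg b$ means that $b$ is sufficiently small in terms of $R$ and all earlier constants. The symbol $o(\cdot)$ refers to $u\to0$ with all constants fixed. Sections 5 and 6 assume $u\le u_0$, where $u_0$ is chosen last.

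| Symbol | Meaning |
|---|---|
| $\gamma$, $\mathrm{ex}$, $\theta_v$ | logarithmic value, excess, and change in excess (Section 5.1) |
| $x_o$, $a_o$ | share and advantage of an optimal item (Section 5.1) |
| $s$, $Z$, $m_v$ | typical cost, optimal items of that cost, and size in units of $s/2$ (Section 6.1) |
| $M_q$, $\mu_q$, $\sigma_q$ | total size, cost per unit, and spread (Section 6.1) |
| $P$, $Q$, $D$, $\Phi$ | exceptional items, bulk, cost discrepancy, and potential (Section 6.3) |

## 3 The last item, intuitively

No proof depends on this section.

Measure value by $\gamma=-\ln(1-f)$, so that the goal is $\gamma\ge1$. Suppose all costs are very close to $1/k$. A greedy step adds at least $-\ln(1-1/k)$ to $\gamma$. So $k$ steps give about $1+\frac1{2k}$, while $k-1$ steps give about $1-\frac1{2k}$. Everything depends on whether the $k$-th item fits, and that can depend on arbitrarily small differences in cost.

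Suppose that at each step we imitate a uniformly random optimal item, by taking an item that is no more expensive and no less valuable. On average this gains as much as greedy is guaranteed to. The total cost performs a centred random walk, so the last item fits with probability about $1/2$, and we break even.

If the walk has small steps, we push it down near the end whenever it is about to miss narrowly. This wins by a constant fraction of an item. If a few unusual costs dominate the walk, we give those items their own slots and use a cheap one a few extra times.

The algorithm cannot sample from the optimum. Instead it accepts any item that raises the value function of this process, which depends on only a few guessable numbers.

## 4 A warm-up: optima with few items

**Lemma 3.** For every constant $u_0>0$, Proposition 2 holds when $u>u_0$.

*Proof.* Guess $k\le1/u_0$ and fix a large constant $T$. In each of $T$ rounds, do the following for each $o\in\mathrm{OPT}$. Guess $f(o\mid S)$ rounded down to a multiple of $1/T$. Take the cheapest item whose marginal gain is at least the guess, and put a piece of it into a new slot. Call this item a *stand-in* for $o$. It costs at most $c_o$.

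If a round leads from $S$ to $S'$, then $f(S')-f(S)\ge(1-f(S')-k/T)/T$. So the final configuration has $f(S)\ge1-1/e-(k+1)/T$.

Let $A$ contain one uniformly random stand-in for each $o$, and let $A^{-o}$ omit the one for $o$. Both $A$ and $A^{-o}+o$ are feasible. The algorithm tries every $A$, and every $A^{-o}$ with the best item that fits. In total it makes $O(n)$ queries, with a constant depending on $u_0$.

We pass from $S$ to $A$ one optimal item at a time. When treating $o$, let $\psi(j)$ be the expected value if a uniformly random $j$-subset of its $T$ stand-ins is present. By submodularity, $\psi$ is concave. The current number $N$ of stand-ins is binomial with mean $1$, so $\psi(1)\ge\mathbb E\psi(N)$. Hence $\mathbb Ef(A)\ge f(S)$.

If $\mathbb Ef(A)\ge2/3$, we are done. Otherwise some $o$ has $\mathbb Ef(o\mid A^{-o})\ge1/(3k)$. Treat this $o$ last, and put $d=\psi(1)-\psi(0)$.

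- If $d\le1/(6k)$, then $\mathbb Ef(A^{-o}+o)\ge\mathbb Ef(A)+1/(6k)$.
- Otherwise use $\psi(j)\le\psi(1)+(j-1)d$. At $j=12k+1$ this has slack at least $1$, because $\psi\le1$. So $\psi(1)-\mathbb E\psi(N)\ge\Pr[N=12k+1]$, which tends to $1/(e\,(12k+1)!)$ as $T$ grows.

In both cases the gain is bounded below independently of $T$, so a large $T$ completes the proof. ∎

## 5 Greedy facts

### 5.1 Sampled runs

Put
$$\gamma(S)=-\ln(1-f(S)),\qquad \mathrm{ex}(S)=\gamma(S)-c(S),\qquad \theta_v(S)=\mathrm{ex}(S+v)-\mathrm{ex}(S).$$
We *win* when we find a feasible set with $\gamma\ge1+u^2$. This suffices for Proposition 2.

Order $\mathrm{OPT}$ arbitrarily. With $A$ a random outcome of $S$, define
$$x_o(S)=\frac{\mathbb E f(o\mid A\cup \mathrm{OPT}_{<o})}{1-f(S)},\qquad a_o(S)=x_o(S)-c_o .$$

**Lemma 4.**

- (F1) $x(\mathrm{OPT})=1$, and $a(\mathrm{OPT})=1-c(\mathrm{OPT})\ge0$.
- (F2) $f(o\mid S)\ge x_o(1-f(S))$, and $\theta_o\ge a_o+x_o^2/2$.
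- (F3) If $S$ is a prefix of $S'$, then $x_o(S')\le e^{\gamma(S')-\gamma(S)}x_o(S)$.

*Proof.* The numerators telescope to $1-f(S)$, which gives (F1). Submodularity and $-\ln(1-x)\ge x+x^2/2$ give (F2). The numerator of $x_o$ cannot grow as the configuration grows, which gives (F3). ∎

**Algorithm 1 (A run).** The input is a configuration, a score $\Delta_v(S)$ for each eligible item, a stopping rule, and numbers $\beta,H>0$. Repeat the following.

1. Stop if the stopping rule holds, or if the scores of the accepted items total at least $H$.
2. With probability $1/n$, compute all scores. If $\sum_v\Delta_v^+<\beta$, stop and report *stuck*.
3. Draw a uniformly random item $v$. Append it if it is eligible and $\Delta_v\ge0$.

**Lemma 5.** A run makes $O_*(n(1+H/\beta))$ expected queries. It cannot be stuck at $S$ if some weights $q_o\in[0,2]$ on eligible optimal items satisfy $\sum_oq_o\Delta_o(S)\ge2\beta$.

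*Proof.* Count progress $\min\{\Delta_v/\beta,1\}$ for each accepted item, and $1$ for reporting stuck. Each iteration makes expected progress at least $1/n$ and costs $O_*(1)$ expected queries. Total progress is at most $H/\beta+2$. The second claim is immediate. ∎

Call $S$ *rich* if $\mathrm{ex}(S)\ge(R+2)u$. Say that $S$ *has room* if all its outcomes are feasible.

**Lemma 6.** From a rich configuration with room, we win using $O_*(n\log n)$ expected queries.

*Proof.* By Jensen's inequality some outcome is rich. Start from it. In stage $i=0,1,\dots$, put $b=4^iu$ and run with score $\theta_v+bc_v$, $\beta=b/4$ and $H=4b$. Stop once $c>1-Ru$ or $\gamma\ge1+u$.

We maintain $\mathrm{ex}\ge(R+1)u+b$ at the start of each stage. In particular $b<2$, unless we have already won. By (F1) and (F2), the scores of the optimal items total at least $\min\{1,b\}\ge b/2$, so the run is never stuck.

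If the run reaches $H$, the excess is at least $(R+1)u+4b$, and the next stage begins. If it stops on cost, the excess is at least $(R+1)u$, so $\gamma\ge1+u$. There are $O(\log n)$ stages. ∎

In every other run, the score is the increment of a stated potential, and the run also stops when it becomes rich. We take $\beta\le u$ to be a sufficiently small constant multiple of $u$, and $H$ a sufficiently large one. Such a run costs $O_*(n)$ expected queries. On the analysed branch, each potential below grows by only $O_*(u)$ before the configuration becomes rich, so $H$ is never the reason for stopping.

### 5.2 Optimal items have nearly equal densities, or we win

Call $S$ *sound* if it has room and every prefix has $-10Ru\le\mathrm{ex}<(R+2)u$. Let
$$\ell(S)=\max\{1-\gamma(S),\sqrt u\}.$$

**Lemma 7 (Probe).** There is a procedure with $O_*(n\log n)$ expected queries that, applied to a sound $S$, wins unless $S$ is *tame*. Here tame means that
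$$a(S)=a'-a'',\qquad \|a'\|_2=O(u),\qquad a''\ge0,\qquad \|a''\|_1=O(u/\ell(S)).$$

*Proof.* First suppose $\gamma(S)\le1-\sqrt u$, and write $\ell=\ell(S)$. Let $C=11R+2$ and $b_i=2^{-i}C$. Let $I$ be the last index with $b_I\ge4Cu/\ell$. Starting from $S$, perform consecutive runs with scores $\theta_v-b_ic_v$ for $i=0,\dots,I$.

Until a configuration is rich, the excess grows by less than $Cu$, so the added cost is at most $\ell/4$. A rich configuration therefore has room, and Lemma 6 wins.

Otherwise run $i$ ends stuck at some $S_i$. Put $d_i=\gamma(S_i)-\gamma(S)\le1$. We have $d_0=0$, since one accepted item in run $0$ would give a rich configuration. In run $i$ the excess grows by at least $b_i$ times the added cost. Therefore
$$\sum_{i\ge1}b_i(d_i-d_{i-1})=O(u),\qquad\text{and hence}\qquad\sum_i b_id_i=O(u).\tag{1}$$
Being stuck gives $\sum_o(a_o(S_i)-b_ic_o)^+\le u$. Let $\pi_o=a_o(S)/c_o$.

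*Positive part.* By (F1) and (F3), $\sum_o(x_o(S)-x_o(S_i))^+\le e^{d_i}-1\le2d_i$. So the function $F(y)=\sum_oc_o(\pi_o-y)^+$ satisfies $F(b_i)\le u+2d_i$. In particular $\pi_o\le b_0+1$. Using (1) and $b_I=O(\sqrt u)$,
$$\tfrac12\sum_oc_o(\pi_o^+)^2=\int_0^\infty F\le u+\sum_{i=1}^Ib_i(u+2d_i)+b_I(u+2d_I+b_I)=O(u).$$

*Negative part.* By (F1), $\sum_oa_o^-(S_i)\le\sum_oa_o^+(S_i)\le2b_i$. If $\pi_o<0$, then (F3) gives $x_o(S_i)\le x_o(S)+2d_ic_o$. Hence
$$\sum_oc_o(\pi_o^--2d_i)^+\le2b_i .$$
Let $a''_o=c_o(\pi_o^--2d_I)^+$, so that $\|a''\|_1\le2b_I=O(u/\ell)$. Integrating over the intervals $[2d_{i-1},2d_i]$ and using (1),
$$\tfrac12\sum_oc_o\min\{\pi_o^-,2d_I\}^2\le\sum_{i=1}^I2(d_i-d_{i-1})\cdot2b_{i-1}=O(u).$$
Since $c_o\le Ru$, the two parts give $\|a+a''\|_2=O(u)$.

Now suppose $\gamma(S)>1-\sqrt u$. Probe the last prefix $S^-$ with $\gamma\le1-\sqrt u$. Soundness gives $\gamma(S)-\gamma(S^-)\le2\sqrt u$. By (F3), each coordinate of $x(S)-x(S^-)$ is at most $O(u^{3/2})$. So the positive part of this difference has $\ell_2$ norm $O(u)$. By (F1), its negative part has $\ell_1$ norm $O(\sqrt u)$. Absorb these two parts into $a'$ and $a''$. ∎

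At a tame configuration $x_o=O(u)$, and the following hold.

- (T1) $\langle w,a\rangle=\sum_o w_oa_o\le O(u)\|w\|_2$ for every $w\ge0$.
- (T2) Every nonempty $X\subseteq\mathrm{OPT}$ contains an item with $a_o\ge-O(u)\big(|X|^{-1/2}+\frac1{|X|\ell(S)}\big)$. This bound is $-o(u)$ if $|X|=\Omega_*(1/u)$.
- (T3) $|\langle r,a\rangle|\le O(u)(\|r\|_2+\|r\|_\infty/\ell(S))$ for every $r$.

## 6 Optima with many items

Each time a run or a single step below ends, the algorithm applies Lemma 6 if it can, and otherwise probes the configuration. **We assume that it never wins, and derive a contradiction.**

We will check that every configuration on the analysed branch has room and has excess at least $-10Ru$. It follows inductively that none is rich, and that every probed configuration is tame.

### 6.1 Parameters and the two cases

Run from the empty list with score $\theta_v-(2R+4)uc_v$ until the cost exceeds $1/2$. If $c(\mathrm{OPT})\le1-(2R+5)u$, this run is never stuck and becomes rich. So $c(\mathrm{OPT})=1-O(u)$ and $k=\Theta(1/u)$.

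Fix constants
$$1\gg\delta\gg\eta\gg\varepsilon\gg1/\Lambda\gg\lambda_0 .$$
Cover $[u,Ru]$ by $O(\varepsilon^{-2})$ disjoint intervals $((1-\varepsilon^2)s,s]$ with $s\ge u$. Guess the lowest interval that holds at least $1/100$ of the average number of optimal items per interval. Let $s$ be its right end and $Z$ its optimal items.

Then $|Z|=\Omega(\varepsilon^2k)$, and at most one percent of $\mathrm{OPT}$ lies in lower intervals. By (F1) and (F2),
$$\sum_o\theta_o\ge\frac1{2k}\ge0.49s.\tag{2}$$

The *size* $m_v$ of an item is the integer nearest to $2c_v/s$. We count sizes in *units*. An item is *smooth* if $|c_v-m_vs/2|\le\varepsilon s$, and *rough* otherwise. A smooth item has $1\le m_v\le2R$, and it is *even* or *odd* according to $m_v$. Let $k_{\rm r}$ and $k_{\rm odd}$ count the rough and the odd optimal items.

For weights $q$ on smooth optimal items, define
$$M_q=\sum q_om_o,\qquad\mu_q=\frac{\sum q_oc_o}{M_q},\qquad\sigma_q^2=\sum q_o(c_o-\mu_qm_o)^2 .$$
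A set used as a subscript stands for its indicator. The subscripts $0$ and $\rm ev$ denote all smooth and all even optimal items. Always $|\mu_q-s/2|\le\varepsilon s$. By Cauchy–Schwarz,
$$\sigma_q^2=O\Big(\sum q_o(c_o-\mu m_o)^2\Big)\quad\text{for every }\mu.\tag{3}$$

Put
$$\lambda=\min\{\lambda_0,\ \eta s^2/\sigma_0^2,\ \Lambda/k_{\rm r}\}.$$
Call $\mathrm{OPT}$ *rigid* if $\lambda=\lambda_0$, and *flexible* otherwise.

### 6.2 Flexible optima: a search for the slope

**Proposition 8.** If the search below does not win, then $\mathrm{OPT}$ is rigid, and the search returns $\mu_0$ up to an error $O_*(u^2)$.

**Guesses.** Guess a power of two $L\in(\lambda M_0/2,\lambda M_0]$. Since $\sigma_0^2=O(\varepsilon^2s^2M_0)$ and $M_0\ge|Z|$, we have $L\ge\varepsilon^{-3/2}$.

Guess whether $\lambda k_{\rm odd}\ge\delta^{-7}$. If so, odd items are *active*. Let $Q$ be the set of smooth optimal items if odd items are active, and the set of even ones otherwise. In both cases $M_Q\ge M_0/2$.

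If odd items are active, guess their most frequent size $m^*$ in $\mathrm{OPT}$, and the largest power of two $L_2\le M_{\rm ev}/(\delta k_{\rm odd})$. Set $L_2=0$ if this is below $1$ or if odd items are inactive. Then $L_2\le2\delta^6L$.

Finally, guess $w\in[0.01s,0.36s]$, an integer $j^*\le\varepsilon L$ and a cost $c^+$, each from a constant-size grid. We take $j^*=0$ and $w=0.01s$ except in Case 2 below.

**The start.** Run with score $\theta_v-0.48sc_v$ until the cost exceeds $1-Ls/2$. By (2) this run is never stuck, and it ends at a list $S_0$ with excess at least $0.47s$.

Then, $j^*$ times, append the item of largest gain among those of cost at most $c^+$. Put $b=c(S_0)+j^*c^+$. We will ensure that at this point
$$\gamma\ge b+0.47s-O(\delta s).\tag{4}$$

**Trials.** For even $L'$ let $\nu(L')=(1-w-b)/L'$. We consider those $L'$ with $|\nu(L')-s/2|\le4\varepsilon s$. They satisfy $L'=(1+O(\varepsilon))L$, and consecutive values of $\nu$ differ by at most $1.2s/L$.

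A trial tries to add $L'$ units at cost $\nu=\nu(L')$ per unit. It uses *legs*. A leg with parameter $N$ is a run with potential
$$\mathrm{ex}-sW(\xi)+\frac{\delta sj}N,\qquad W(\xi)=\Big(\frac{(|\xi|-\delta s)^+}{\delta s}\Big)^2 .$$
Here $j$ is the number of units added in the leg, and $\xi$ is their cost minus $\nu j$. The trial has four steps.

1. Run a leg with $N=L$ until at most $L_2+20R$ units are left. Smooth items are eligible, except that odd items are excluded if they are inactive.
2. If the number of units left is odd, append the item of largest gain among those of cost at most $(m^*/2+\varepsilon)s$. Count it as $m^*$ units.
3. Run a leg with $N=L_2$ on even items, until at most $20R$ units are left.
4. For every two units left, append the item of largest gain among those of cost at most $s$.

**A trial that is never stuck wins.** A leg adds $O(N)$ units, so it loses $O(\delta s)$ in excess. As long as it is not rich, $W=O(1)$ and hence $|\xi|=O(\delta s)$.

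In step 2, apply (T2) to the odd optimal items of size $m^*$, and note that $k_{\rm odd}\ge\delta^{-7}/\lambda_0$.

- If $M_{\rm ev}\ge k/4$ and $L_2\ge1$, then $\ell(S)\ge L_2s/3=\Omega(1/(\delta k_{\rm odd}))$.
- Otherwise $k_{\rm odd}=\Omega_*(k)$. This is clear unless $k_{\rm r}\ge k/2$, and then it follows from $k_{\rm odd}\ge1/\lambda\ge k_{\rm r}/\Lambda$.

So some such item has $a_o\ge-O(\delta u)$. In step 4, apply (T2) to $Z$.

Thus every step raises $\gamma$ by at least $\nu$ per unit, and the cost by at most $\nu$ per unit, up to a total error $O(\delta s)$. The cost stays at most $1-w+O(\delta s)\le1$, and the excess stays positive. By (4), the final value is $\gamma\ge1-w+0.47s-O(\delta s)\ge1+0.1s$.

**Lemma 9 (A stuck leg gives a direction).** Let $q\in[0,1]^{\mathrm{OPT}}$ be supported on the items eligible in a leg. Suppose that
$$N\le M_q,\qquad N\sigma_q^2\le\delta^4s^2M_q,\qquad N\|\mathbf 1-q\|_2\le\delta^2M_q .$$
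If the leg is stuck with $\xi\ge0$, then $\nu<\mu_q-\delta^3s/N$. If it is stuck with $\xi<0$, then $\nu>\mu_q+\delta^3s/N$.

*Proof.* The two claims are symmetric. Let $d=\delta^3s/N$ and $r_o=c_o-\mu_qm_o$. Suppose that $\xi\ge0$ and $\mu_q-\nu\le d$.

Appending $o$ changes $\xi$ by $r_o+(\mu_q-\nu)m_o$, which is less than $\delta s$ in absolute value. Since $W$ is nondecreasing on $[-\delta s,\infty)$, its new value is at most $W(\xi+r_o+dm_o)$.

We have $\sum q_or_o=0$ and $|W'(\xi)|=O(1/(\delta s))$, and $W'$ is $2/(\delta s)^2$-Lipschitz. So the $q$-weighted increase of $W$ is at most $O(\delta^2M_q/N)$.

By (F1), (F2) and (T1),
$$\sum q_o\theta_o\ge-\langle\mathbf 1-q,a\rangle\ge-O(\delta^2uM_q/N).$$
The weighted scores therefore total at least $\delta sM_q/(2N)\ge2\beta$, so the leg is not stuck. ∎

*Proof of Proposition 8.* Call $q$ *admissible* if it satisfies the hypotheses of Lemma 9 for the first leg and $|\mu_q-\mu_Q|\le2s/L$.

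The indicator of $Q$ is admissible. Indeed, $\lambda\sigma_Q^2=O(\eta s^2)$ by (3), and
$$\lambda\sqrt{|\mathrm{OPT}\setminus Q|}\le\sqrt{\lambda_0(\Lambda+\delta^{-7})}.$$

If the second leg is nonempty, the indicator of the even optimal items satisfies the hypotheses for it. This follows from (3), from $L_2/M_{\rm ev}\le1/(\delta k_{\rm odd})\le\delta^6\lambda$, and from
$$\frac{\sqrt{k_{\rm odd}+k_{\rm r}}}{\delta k_{\rm odd}}\le\frac1{\delta\sqrt{k_{\rm odd}}}+\sqrt{\lambda_0\Lambda}.$$
Moreover $|\mu_Q-\mu_{\rm ev}|=O(\varepsilon sk_{\rm odd}/M_0)=O(\varepsilon s/(\delta L_2))$. So every admissible $q$ satisfies
$$|\mu_q-\mu_{\rm ev}|+\delta^3s/L\le\delta^3s/L_2 .$$

Whichever leg is stuck, the sign of $\xi$ therefore tells us on which side of all admissible slopes $\nu$ lies, with margin $\delta^3s/L$. The two extreme values of $L'$ lie on known sides. Bisection finds $L'$ such that
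$$\nu(L'+2)+\delta^3s/L<\mu_q<\nu(L')-\delta^3s/L\quad\text{for every admissible }q.\tag{5}$$

*Case 1: $\lambda=\eta s^2/\sigma_0^2<\lambda_0$.* Inactive odd items contribute only $O(\varepsilon^2s^2\delta^{-7}/\lambda)$ to (3), so $\sigma_Q=\Omega(\sigma_0)$. Let $r_o=c_o-\mu_Qm_o$. The items with one sign of $r_o$ carry at least half of $\sigma_Q^2$. Lower their weights from $1$ to $1-\kappa|r_o|$.

As $\kappa$ grows from $0$, the slope $\mu_q$ moves continuously, and $|\mu_q-\mu_Q|\ge\kappa\sigma_Q^2/(2M_0)$. This distance reaches $2s/L$ at some $\kappa=O(1/(\eta s))$.

Up to that point the weights on $Q$ are at least $1/2$. Also $\lambda\|\mathbf 1-q\|_2$ grows by at most $\lambda\kappa\sigma_Q=O(\sqrt{\lambda_0/\eta})$. So all these weights are admissible. Their slopes fill an interval of length $2s/L$, which contradicts (5).

*Case 2: $\lambda=\Lambda/k_{\rm r}<\lambda_0$.* Now $\sigma_Q^2=O(s^2k/\Lambda)$. Some item of $Z$ therefore has cost within $\varepsilon^2s$ of $2\mu_Q$, and so $|2\mu_Q-s|\le2\varepsilon^2s$.

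Consider a real number at distance at least $\varepsilon/2$ from $\frac12\mathbb Z$. Modulo $1$, its multiples are dense or form a subgroup of order at least $3$. Hence they meet every open arc of length $0.34$. By compactness, the first $j_0=j_0(\varepsilon)$ multiples suffice.

Choose $c^+$ on a grid of spacing $\delta\varepsilon s/j_0$ so that the grid interval ending at $c^+$ contains a set $X$ of rough optimal items that is a fraction of all of them depending only on $R$, $\delta$ and $\varepsilon$. Then $c^+/(2\mu_Q)$ is at distance at least $\varepsilon/2$ from $\frac12\mathbb Z$. So some $j^*\le j_0$ gives
$$(1-b)\bmod2\mu_Q\in[0.011s,0.359s].$$
Here $j^*\le\varepsilon L$, because $\Lambda$ is large. With $w$ on a grid of spacing $\delta^3s/2$, some $\nu(L'')$ is within $\delta^3s/L$ of $\mu_Q$. This contradicts (5).

It remains to check (4), by applying (T2) to $X$ in each of the $j^*$ steps. We have $k_{\rm r}\ge\Lambda/\lambda_0$. If $M_0\ge k/2$, then $\ell(S)=\Omega(\lambda)=\Omega(\Lambda/k_{\rm r})$. Otherwise $k_{\rm r}\ge k/2$. In both cases each step gains at least $c^+-O(\delta s/j_0)$.

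*Case 3: $\lambda=\lambda_0$.* Here $L=\Omega_*(1/u)$, so (5) determines $\mu_Q$ up to $O_*(u^2)$. The set $Q$ omits only a bounded number of smooth optimal items, so $\mu_0=\mu_Q+O_*(u^2)$. ∎

### 6.3 Rigid optima: the phases

From now on $\mathrm{OPT}$ is rigid. The constants of Section 6.1 depend only on $R$, and we absorb them into $O(\cdot)$. Thus $k_{\rm r}=O(1)$, $\sigma_0=O(u)$ and $|Z|=\Omega(k)$. The symbols $Q$, $L_2$, $b$ and $m^*$ are now redefined.

**Parameters.** Fix new constants
$$1\gg\zeta\gg\alpha\gg t_0\gg\chi\gg1/J,$$
with $1/t_0$ an integer. Let $T(i)$ be a multiple of $1/t_0$ that is sufficiently large in terms of $i$ and these constants. Put $i_1=\Lambda/\lambda_0+2J$, and choose $k_1$ sufficiently large in terms of $T(i_1)$.

- If $k_{\rm odd}\ge k_1$, put $p=1$ and $T=T(i_1)$, and start from all smooth optimal items.
- Otherwise put $p=2$ and $T=T(i_1+k_1)$, and start from the even optimal items.

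Remove the $J$ items with the lowest ratio $c_o/m_o$ and the $J$ items with the highest. What remains is the *bulk* $Q$. The set $P=\mathrm{OPT}\setminus Q$ has bounded size, and $T$ is large compared with $|P|$. Write
$$M=M_Q,\quad\mu=\mu_Q,\quad\sigma=\sigma_Q,\quad h=p\mu,\quad r_o=c_o-\mu m_o,\quad\rho=\max_{o\in Q}|r_o| .$$

We have $\mu=\mu_0+O_*(u^2)$. So the numbers $r_o^2$, summed over all smooth optimal items, total $O(u^2)$.

If a bulk item has $r_o=-\rho$, then all $J$ lowest items have $r_o\le-\rho/(2R)$. The symmetric statement holds for $+\rho$ and the highest items. Hence
$$\sigma=O(u),\qquad\rho=O(u/\sqrt J).$$

Also $|Q|\le M/p\le1/h$. At a tame configuration this gives
$$\tfrac12\sum_{o\in Q}x_o^2\ge h/2-o(u).\tag{6}$$

Let $\varsigma>0$ be a precision chosen after all these constants. Proposition 8 leaves only constantly many options for $M$, and for an interval of length $\varsigma u^2$ containing $\mu$. Guess both, together with $p$ and $|P|$.

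Costs are multiples of $1/B$, so $\sigma$ is $0$ or $\Omega(1/B)$. Guess it up to a factor $1+\varsigma$. In formulas used by the algorithm, $h$, $\mu$ and $\sigma$ stand for their guessed values. The resulting errors in value are $O_*(\varsigma u)$, and we absorb them into $O(\alpha u)$.

**Imitation.** To *imitate* $o$, guess $x_o$ rounded down to a multiple of $\varsigma u$. Then take the cheapest $v$ with $f(v\mid S)/(1-f(S))$ at least the guess. By (F2), $c_v\le c_o$. Appending $v$ raises $\gamma$ by at least $x_o-\varsigma u$. A piece of $v$ raises $\gamma$ by at least $1/T$ times this amount.

**Potentials.** We maintain a count $j$ of units, the time $t=j/M$, and a discrepancy $D$. All three start at $0$.

We use a potential $\Phi(t,D)$ and a *yield* $y=O_*(u)$ that is constant in each phase. Let $Y(t)=\int_0^ty$. A *holding potential* has the form
$$\Phi=b-z(t)-h\Big(\frac{(D-z(t))^+}{\omega}\Big)^2,\qquad b\le h/2,\quad\max\{\alpha\sigma,\rho\}\le\omega\le h .$$
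The scale $\omega>0$ is the same in all phases. We require three properties.

- **(P1)** $\Phi$ is nonincreasing in $D$, and $\Phi\le h-D$. Also $\Phi(0,0)\ge-h/2$ and $Y\ge-h/2$. Finally, $-\Phi-D\le O(u)$ implies $D\le O_*(u)$.
- **(P2)** At each tame configuration of a run there are weights $q\in[0,2]^Q$ with $M_q=(1+o(1))M$ and
$$\sum_{o\in Q}q_o\Big[x_o+\tfrac12x_o^2+\Phi\big(t+\tfrac{m_o}M,D+r_o\big)-\Phi(t,D)\Big]\ge x(Q)\frac{M_q}M+y .$$
- **(P3)** In the last phase, $\Phi$ is a holding potential with constant $z$.

**Algorithm 2 (The phases).** Give each $o\in P$ a slot. For $i=1,\dots,T$, do the following.

1. For each $o\in P$, add to its slot a piece of an item imitating $o$. Let $A_i$ be the value of $x(Q)$ afterwards.
2. Guess $g=A_i+y-3\alpha u$ up to $\varsigma u$.
3. For a trial slope $\hat\mu$, run with potential $\gamma-gt+\Phi(t,D)$ on smooth items, or on even items only if $p=2$. Appending $v$ adds $m_v$ to $j$ and $c_v-\hat\mu m_v$ to $D$. Stop when $j>iM/T-2R$.
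4. Choose $\hat\mu$ by bisection in the guessed interval for $\mu$, with resolution $\omega/(2M)$. Move down after a completed run and up after any other. Keep the last completed run.

The last phase instead ends at exactly $M'$ units, where $M'=M+O_*(1)$ is a guessed multiple of $p$. If $p=1$, guess the largest power of two $L_2\le M_{\rm ev}/(\alpha k_{\rm odd})$. Set $L_2=0$ if this is below $1$ or if $p=2$. Stop the run of step 3 when at most $L_2+20R$ units are left, and then *close* as follows.

5. If the number of units left is odd, append an imitation of an odd bulk item, and count that bulk item's size.
6. Run on even items until at most $20R$ units are left. Use the potential $\gamma-(\mu-\alpha u/L_2)j+\Phi$, and choose $\hat\mu$ as in step 4.
7. For every two units left, append an imitation of an item of $Z\cap Q$.

**Lemma 10.** There is a constant $C_0$, depending only on $R$, with the following property. Suppose that (P1)–(P3) hold and that
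$$c(P)+\mu M'+z+C_0\omega<1+1/B.\tag{7}$$
Then Algorithm 2 ends at a configuration with room and with
$$\gamma\ge M'/M+\Phi(0,0)-b+z+Y(1)-O(\alpha u).\tag{8}$$

*Proof.* We argue by induction along the branch.

*Step 1: invariants.* By (F3), the pieces of phase $i$ raise $\gamma$ by at least $(1-A_i-\alpha u)/T$. The run raises $\gamma+\Phi$ at rate at least $g$ per unit of time. Since $1-A_i=O(|P|u)$ and $T$ is large, every trial run satisfies
$$\gamma\ge t+\Phi(0,0)-\Phi(t,D)+Y(t)-O(\alpha u),\qquad c(S)\le t+D+O(\alpha u).\tag{9}$$
Adding the pieces of a phase costs at most $\alpha u$.

By (P1) and (9), the excess is at least $-3h\ge-10Ru$. At a configuration that is not rich, (9) gives $-\Phi-D\le O(u)$. So $D\le O_*(u)$, and for a holding potential
$$D\le z+O(\omega).\tag{10}$$
One further item changes $D$ by less than $s$. This gives room in all phases before the last. In the last phase, room follows from (7), because each slot yields an item no more expensive than its optimal item and at least $16R$ units are left during the runs.

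The bounds on $\mathrm{ex}$ and on $\Phi+D$ also show that the potential of a run changes by $O_*(u)$.

*Step 2: the bisection.* During a run, $\gamma$ grows by at most $2/T$. By (F3) applied to $P$, we have $x(Q)\ge A_i-\alpha u$ throughout the run.

Suppose $\hat\mu\ge\mu$. Appending $o\in Q$ then increases $D$ by at most $r_o$. By the monotonicity of $\Phi$, (F2) and (P2), the weighted scores total at least
$$(x(Q)-g)M_q/M+y\ge\alpha u .$$
So the run is not stuck. The bisection therefore keeps a run with $\hat\mu\le\mu+\omega/(2M)$. Over all phases, the items appended by runs cost at most $\mu$ per unit, plus $D+\omega$.

*Step 3: closing.* The choice of $k_1$ puts steps 5–7 inside the last phase.

In step 5, either $k_{\rm odd}=\Omega_*(k)$, or $\ell(S)\ge\mu L_2=\Omega(1/(\alpha k_{\rm odd}))$. So (T2) supplies an odd bulk item with $a_o\ge-O(\alpha u)$. It also supplies such an item of $Z\cap Q$ in step 7. Each of these $O(1)$ imitations costs at most $\mu m_o+\rho$ and gains at least $\mu m_o-O(\alpha u)$.

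In step 6, take $\hat\mu\ge\mu$ and sum the scores over the even bulk items. The term $\alpha u/L_2$ contributes $\Omega(\alpha^2uk_{\rm odd})$. The losses are as follows.

- By (F1) and (T1), the advantages total at least $-O(u\sqrt{k_{\rm odd}+|P|})$.
- The residues $r_o$ total at most $\sigma\sqrt{k_{\rm odd}}$ in absolute value, because $r(Q)=0$. By (10), $|\Phi_D|=O(h/\omega)$. So the linear terms lose $O(u\sqrt{k_{\rm odd}}/\alpha)$.
- The quadratic term loses at most $h\sigma^2/\omega^2\le h/\alpha^2$.

Since $k_{\rm odd}\ge k_1$, the sum is at least $u$. The bisection works as in Step 2, and the run loses $O(\alpha u)$ in total.

Thus (9) persists to the end, which gives (8). By (10), every outcome costs at most $c(P)+\mu M'+z+C_0\omega$ for a suitable $C_0$. Costs are multiples of $1/B$, so (7) gives room. ∎

### 6.4 Rigid optima: choosing the potential

We use the inequality
$$((\xi+r)^+)^2\le(\xi^+)^2+2\xi^+r+r^2.$$
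Together with (6) and $r(Q)=0$, it shows that a holding potential with constant $z$ satisfies (P2) with $q=\mathbf 1$ and
$$y=h/2-h\sigma^2/\omega^2-\alpha u.\tag{11}$$

**Case A: $\sigma=0$.** Hold throughout with $b=z=0$ and $\omega=\alpha/B$. Take $M'=M$. Then (7) holds, because $c(P)+\mu M=c(\mathrm{OPT})$. By (8), $\gamma\ge1+h/2-O(\alpha u)$.

**Case B: $\rho>\chi\sigma$, so a few items dominate.** Hold throughout with $b=z=0$ and $\omega=\sigma/\alpha$. Since $\omega\le\rho/(\alpha\chi)$, we have $\omega\le h$. We need to save $C_0\omega$ in cost. Put $N=\lceil2RC_0/(\alpha\chi)\rceil$, so that $N\rho/(2R)\ge C_0\omega$.

Among the $J$ lowest items, or among the $J$ highest, there is a set $X$ of $\Omega(J)$ items with a common size $m^*$ and
$$\rho/(2R)\le|r_o|=O(u/\sqrt J).$$
All their residues are negative in the first case and positive in the second. Since $J$ is large, $N/\sqrt J\le\alpha$.

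*Negative residues.* Before the first phase, append $N$ imitations of items of $X$ chosen by (T2), and start the count at $j=Nm^*$. These items gain at least $\mu j-O(\alpha u)$ and cost at most $\mu j-C_0\omega$. Take $M'=M$.

*Positive residues.* Give $X$ only $|X|-N$ slots. By (T1), at least half of $X$ has $a_o\le O(u/\sqrt J)$ at the start of each phase. Skip $N$ such items in that phase, and assign the others to the slots in decreasing order of cost.

The $i$-th slot then never receives an item more expensive than the $i$-th costliest item of $X$. So the bound $c(P)$ on the slots drops by at least $Nm^*\mu+C_0\omega$. The pieces lose at most $(Nm^*\mu+O(\alpha u))/T$ in value per phase. Both estimates in (9) are therefore lowered by $Nm^*\mu t$, and the bound on the excess is unchanged. Take $M'=M+Nm^*$. The extra units make up for the lost value.

In either case the proof of Lemma 10 gives room and $\gamma\ge1+h/2-O(\alpha u)$.

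**Case C: $\sigma>0$ and $\rho\le\chi\sigma$, so the walk has small steps.** Put $\omega=\alpha\sigma$ and $t_1=1-2t_0$.

*The reward at time $t_1$.* For a large constant $i_0$, let $i(D)$ be the largest integer $i\le i_0$ with
$$D+C_0\omega+ih+|i|u^2\le0 .$$
The term $|i|u^2$ covers the error in the guess of $h$. Define
$$\Psi(D)=h\,i(D)+\frac h2\,\mathbf 1[-C_0\omega<D\le\zeta\sigma]-\alpha h\,(D^+/\sigma)^2 .$$
On the interval in the indicator, $i(D)=-1$. So $\Psi$ is nonincreasing.

Let $\psi(D)$ be the average of $\Psi(D+\omega v)$ against a fixed smooth probability density in $v\in[0,1]$. Then $\psi$ is nonincreasing, and
$$\Psi(D+\omega)\le\psi(D)\le\Psi(D),\qquad|\psi^{(l)}|=O(h/\omega^l)\quad(l=2,3,4).$$

*Before time $t_1$.* With $G$ a standard Gaussian, use
$$\Phi(t,D)=\mathbb E\,\psi\big(D+\sigma\sqrt{t_1-t}\,G\big).$$
By Jensen's inequality, $\Phi\le h/2-D-\alpha h(D^+/\sigma)^2$.

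We have $\Phi_t=-\frac12\sigma^2\Phi_{DD}$. Expand $\Phi(t+m_o/M,D+r_o)$ and sum over $Q$. The first-order terms in $D$ vanish because $r(Q)=0$. The second-order terms cancel $\Phi_t$. The remainder is $O(h\chi/\alpha^3)+o(u)$. By (6), (P2) holds with $q=\mathbf 1$ and $y=h/2-O(\alpha u)$.

To estimate $\Phi(0,0)$, let $G'=\sigma\sqrt{t_1}\,G$. By symmetry, $\mathbb E\lfloor-G'/h\rfloor=-1/2$. Replacing this floor by $i(G'+\omega)$ has three effects.

- The cap $i_0$ costs at most $\alpha$ in expectation, for a large enough $i_0$.
- Moving every jump by $O(\omega)$ costs $O(\omega/\sigma+\omega/h)=O(\alpha)$.
- Moving jump $i\ne0$ by $|i|u^2$ costs $o(1)$ in total. Indeed, since $\sigma=O(h)$, the density of $G'$ there is $O(e^{-\Omega(i^2)}/h)$.

The indicator in $\Psi$ is $1$ with probability at least $\zeta/3$, and the last term of $\Psi$ costs $O(\alpha h)$. Hence
$$\Phi(0,0)\ge-h/2+\zeta h/7.\tag{12}$$

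*After time $t_1$.* Let $D_1$ be the discrepancy at the end of the phase that stops at $t_1$. Switch to the holding potential with $b=\psi(D_1)+D_1$ and with $z$ starting at $D_1$. This changes the current value of $\Phi$ by $o(u)$, so (9) is preserved.

Suppose first that $D_1\notin(-C_0\omega,\zeta\sigma]$. Keep $z=D_1$, use the yield (11), and take $M'=M+p\,i(D_1)$. This is $M+O_*(1)$, because $D_1\le O_*(u)$. Condition (7) holds by the definition of $i$. Since $\psi(D_1)\le h\,i(D_1)$, (8) gives
$$\gamma\ge1+\Phi(0,0)+h/2-O(\alpha u).\tag{13}$$

Now suppose that $D_1\in(-C_0\omega,\zeta\sigma]$. Let $z$ fall with slope $\dot z=-2\zeta\sigma/t_0$ during the phases up to time $1-t_0$, and keep it constant afterwards. Take $M'=M$. The final $z$ is below $-C_0\omega$, so (7) holds.

While $z$ falls, use the weights $q_o=1+\kappa r_o$, with $\kappa$ chosen so that $\sum q_or_o=\dot zM_q/M$. Since $|\sum r_om_o|/M=O(\sigma\sqrt u)$, we have
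$$\kappa=(1+o(1))\dot z/\sigma^2,\qquad M_q=(1+o(1))M.$$
Also $|\kappa|\rho\le1$, so $q\in[0,2]^Q$. The $q$-weighted change of $D-z$ is zero. Therefore
$$\sum q_o\Delta\Phi\ge-\dot z\frac{M_q}M-\frac{3h}{\alpha^2},\qquad \sum q_ox_o=x(Q)\frac{M_q}M+\dot z\frac{M_q}M+\kappa\langle r,a\rangle+o(u),$$
where the inner product is over $Q$.

Here $\ell(S)\ge t_0/2$, so (T3) gives $|\kappa\langle r,a\rangle|=O(\zeta u/t_0)$. Thus (P2) holds with $y=-O(\zeta u/t_0)-3h/\alpha^2$.

The fall of $z$ and this negative yield together cost $O(\zeta u)\le h/2$ in (8). On the other hand, $\psi(D_1)\le-h/2$. So (13) holds again.

In both subcases (P1) follows from the formulas above. By (12) and (13), $\gamma\ge1+\zeta h/8$.

### 6.5 Proof of the main theorem

In each of Cases A–C, the final configuration has room and $\gamma\ge1+\Omega_*(u)$. Its best outcome wins, which is the required contradiction.

It remains to count queries. The search of Section 6.2 has $O(\log^2n)$ branches, from $L$ and $L_2$. Each branch makes $O(\log n)$ trials, and each trial costs $O_*(n\log n)$ including its probes.

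For each slope returned, Algorithm 2 has $O_*(\log n\log(2B))$ options for $L_2$ and $\sigma$. Its remaining guesses form a tree of constant size. Each node makes $O_*(\log(2B))$ runs and probes.

The total is $O_R(n\log^6(nB))$ in expectation, on every input. With Lemma 3, this proves Proposition 2 and hence Theorem 1. ∎

## 7 A deterministic variant

**Proposition 11.** The guarantee of Theorem 1(b) is attained deterministically with $O_R(nK\log^8(nB))$ queries, where $K=B/\min_vc_v$.

*Proof.* In Algorithm 1, compute all scores at every step. Report stuck if $\sum_v\Delta_v^+<\beta$, and otherwise append an item of largest score. Abandon a run whose scaled cost exceeds $2$, which never happens on the analysed branch. Only values $u\ge1/(2K)$ need to be tried, so each run has $O(K)$ steps. The proof of the guarantee did not depend on which item of nonnegative score was accepted. ∎

Up to logarithmic factors and the dependence on $R$, this is the worst-case cost of one plain greedy run.

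## 8 Discussion and limitations

### 8.1 What this means in practice

The constants are far too large for implementation. What the theorem shows is that, for comparable costs, the knapsack constraint is no harder than the cardinality constraint in query complexity, up to logarithmic factors. This remains true when no loss at all in the ratio is allowed.

### 8.2 Related work and history

| Work | Ratio | Queries | Costs |
|---|---|---|---|
| Greedy+Singleton, analysed in [1] | $0.42944\ldots$ | $O(n^2)$ | arbitrary |
| Li et al. [9] | $1/2-\epsilon$ | $O_\epsilon(n)$ | arbitrary |
| Ene, Nguyễn [6] | $1-1/e-\epsilon$ | $(1/\epsilon)^{O(1/\epsilon^4)}n\log n$ | arbitrary |
| Sviridenko [3] | $1-1/e$ | $O(n^5)$ | arbitrary |
| Kulik et al. [4], Feldman et al. [5] | $1-1/e$ | $O(n^4)$ | arbitrary |
| Jiang et al. [2] | $1-1/e$ | $O(n^2)$ | arbitrary |
| Stochastic Greedy [8], see [2] | $1-1/e$ in expectation | $O(n\log n)$ | equal |
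| This paper | $1-1/e$ on every run | $O_R(n\log^8(nB))$ expected | within a factor $R$ in an optimum |

The closest work is [2]. Its modified density rule also exploits the second-order gain from discrete items, and it combines that rule with a search for optimal items.

Several tools are borrowed.

- Guessing a marginal value and taking the cheapest item that attains it comes from [7, 6]. Keeping only boundedly many fractional items comes from [6].
- The pieces are a discretised continuous greedy [11].
- Speeding up greedy by sampling comes from [8, 12].
- The Gaussian potential is an instance of Lindeberg's replacement argument. Similar potentials appear in boosting [13].

### 8.3 Limitations

- **Unbounded cost ratios.** We do not prove a nearly linear bound for arbitrary costs. An optimal item much larger than the typical one can regain a whole typical item's worth of advantage very quickly, and Lemma 7 no longer gives the bounds we need. For such instances the $O(n^2)$ bound of [2] stands.
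- **Constants and precision.** We have not optimised the dependence on $R$ or the logarithmic factors. The bound also depends on $\log B$.
- **Scope.** We treat one knapsack constraint, monotone objectives and exact value oracles.
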